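# The decidability threshold for confluence of length-reducing cycle rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell proved that confluence of binary length-reducing cycle-rewriting systems is $\Pi^0_1$-complete. We show that this remains true when the whole system is fixed except for one left-hand side. We also determine exactly which bounds on rule lengths make the problem decidable. It is $\Pi^0_1$-complete when every rule replaces three letters by two. It is decidable in randomized polynomial time when all right-hand sides have length at most one. This settles Campbell's three questions on rule count and rule shape. The algorithm rests on a cubic bound for the length of a shortest word of nonzero weight in a weighted linear context-free grammar.

## 1. Introduction

A *cycle* $[w]$ is a word up to rotation. A *system* is a finite set of rules $\ell\to r$; throughout, $|\ell|>|r|$. It rewrites cycles by $[\ell z]\Rightarrow[rz]$, so a left-hand side is matched along an arc that uses no position twice. We write $\to$ for ordinary rewriting of words. A system is *nonerasing* if all right-hand sides are nonempty, and *monadic* if all have length at most one.

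"Confluent" always refers to cycles. Since rewriting terminates, a system is confluent exactly when every cycle has a unique normal form. This is decidable for each single cycle, so confluence is in $\Pi^0_1$.

### Previous results

For length-reducing rewriting of words, confluence is decidable in polynomial time [3]. Diekert, Duncan and Myasnikov [6] gave a criterion for cycles that assumes strong confluence on words.

The strongest undecidability results known to us are Campbell's [4]. Confluence of nonerasing systems is $\Pi^0_1$-complete over every fixed alphabet with at least two letters, and decidable over one letter. In that reduction, the number of rules and the lengths of both sides grow with the instance. A variant has left sides of length at most 5 and right sides of length at most 4, but it only decreases weight, not length. The conclusion of [4] leaves three cases open:

1. a fixed number of binary rules;
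2. length-reducing rules of bounded length;
3. monadic systems.

### New results

**Theorem A.** Over every finite alphabet containing $0$ and $1$ there is a fixed confluent nonerasing system $\mathcal B$ such that
$$\{u : |u|\ge3 \text{ and } \mathcal B\cup\{u\to 11\}\text{ is confluent}\}$$
is $\Pi^0_1$-complete.

This implies the main theorem of [4], now with a fixed number of rules and fixed right-hand sides.

**Theorem B.** Confluence is $\Pi^0_1$-complete for systems whose rules all have $|\ell|=3$ and $|r|=2$, the alphabet being part of the input. It is also $\Pi^0_1$-complete over one fixed alphabet for systems whose rules all have $|r|=2$.

**Theorem C.** Confluence of monadic systems is decidable, and is in coRP. The alphabet and the lengths of left-hand sides are unrestricted, and erasing rules are allowed.

A rule with $|\ell|\le2$ is monadic, so these theorems give a complete classification.

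**Corollary.** Confluence of systems with $|\ell|\le a$ and $|r|\le b$, over arbitrary finite alphabets, is $\Pi^0_1$-complete if $a\ge3$ and $b\ge2$. Otherwise it is in coRP.

The main tool for Theorem C is the following result. The definitions are in Section 4.

**Theorem D.** Suppose a $\mathbb Q$-weighted linear grammar of dimension $n$ over $\sigma\ge1$ letters gives weight zero to every word of length at most $7\sigma n^3$. Then it gives weight zero to every word. Equivalence of $\mathbb Q$-weighted linear grammars is in coRP.

In particular, equivalence of unambiguous linear grammars is decidable. For linear grammars with a symbol marking the middle of the word, multiplicity equivalence reduces to that of two-tape automata. The latter was decided by Harju and Karhumäki [7], and in randomized polynomial time by Worrell [12]. Balaji et al. [1, Section V] record this special case and list the problem for general grammars as open. We know of no earlier procedure for linear grammars without the marker.

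## 2. Three letters to two

As in [4], the computation is paid for by padding on the initial cycle. Here a head travels in one direction and halves the cycle on each circuit.

### The construction

A counter program $\mathcal P$ has counters $1,\dots,k$ and finitely many controls, including a halting control $h$. Every other control carries one of two instructions:

- $\mathrm{inc}(i,p')$: increment counter $i$ and go to $p'$;
- $\mathrm{dec}(i,p',p'')$: if counter $i$ is positive, decrement it and go to $p'$; otherwise go to $p''$.

The input $n$ is in counter 1, and the other counters start at zero. We assume that the program starts at $p_0$ with the loop $p_0:\mathrm{dec}(1,p_1,p_2)$, $p_1:\mathrm{inc}(2,p_0)$, and that no other instruction mentions counter 1, $p_0$ or $p_1$. Thus counter 1 is zero after $2n$ instructions and stays zero.

By [9], halting on input 0 is $\Sigma^0_1$-complete as $\mathcal P$ varies. For a suitable fixed $\mathcal P$, halting is $\Sigma^0_1$-complete as $n$ varies.

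The alphabet $A$ consists of *cells* and *heads*. The cells are a blank $\square$, a marker $\#$, and tokens $t_0,\dots,t_k$. For $i\ge1$ the number of tokens $t_i$ represents counter $i$, while $t_0$ is an unused token. The heads are $s,s',\bot$, and two symbols $p,\bar p$ for each control $p$.

Define a partial map $\theta$ from (head, cell) pairs to (cell, head) pairs. Put $\theta(q,\square)=(\square,q)$ for $q\ne\bot$. Its other values are as follows.

| Head | Values of $\theta$ |
|---|---|
| $s$ | $(s,t_1)\mapsto(t_1,s)$; $(s,t_0)\mapsto(t_0,s')$ |
| $s'$ | $(s',t_0)\mapsto(t_0,s')$; $(s',\#)\mapsto(\#,p_0)$ |
| $p:\mathrm{inc}(i,p')$ | $(p,t_0)\mapsto(t_i,\overline{p'})$; $(p,t_j)\mapsto(t_j,p)$ for $j\ne0$ |
| $p:\mathrm{dec}(i,p',p'')$ | $(p,t_i)\mapsto(e_i,\overline{p'})$; $(p,t_j)\mapsto(t_j,p)$ for $j\ne i$; $(p,\#)\mapsto(\#,p'')$ |
| $\bar p$ | $(\bar p,t_j)\mapsto(t_j,\bar p)$ for all $j$; $(\bar p,\#)\mapsto(\#,p)$ |
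| $h$ | $(h,t_j)\mapsto(\square,h)$ for all $j$; $(h,\#)\mapsto(\#,h)$ |

Here $e_1=\square$, and $e_i=t_0$ for $i\ge2$.

The system $\mathcal R$ has exactly one rule with left side $qxy$ for each head $q$ and all $x,y\in A$:

- the *regular rule* $qxy\to bq'$, if $xy\in\{a\square,\square a\}$ for a cell $a$ with $\theta(q,a)=(b,q')$;
- the *error rule* $qxy\to\bot\bot$ otherwise.

For $n\ge0$ put $K=2^{2n+1}$ and
$$u_n=\#\,s\,(t_1\square^{K-1})^n\,t_0,\qquad \mathcal R_n=\mathcal R\cup\{u_n\to\bot\bot\}.$$
The added rule also counts as an error rule. Call a reducible cycle *successful* if it has a maximal derivation using only regular rules.

### Correctness

**Lemma 1.** In $\mathcal R$ and $\mathcal R_n$, a maximal derivation of positive length ends in $[\bot\bot]$ exactly when it uses an error rule. The system $\mathcal R$ is confluent. The system $\mathcal R_n$ is nonconfluent exactly when some successful cycle contains $u_n$.

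*Proof.* In both systems, a cycle is reducible exactly when it contains a head and has length at least 3. Every right side contains a head and has length 2. So a maximal derivation of positive length ends in $[r]$, where $r$ is the right side of its last rule.

Regular rules preserve the number of heads, and an error rule leaves at least two. Hence after an error rule there are always at least two heads, which forces $r=\bot\bot$.

A derivation of positive length that is maximal and entirely regular ends in some $[bq]$, so all its cycles have exactly one head. At most one $\mathcal R$-step applies to such a cycle. Thus a successful cycle has only one maximal $\mathcal R$-derivation. Every other reducible cycle has the unique normal form $[\bot\bot]$, in both systems. This proves that $\mathcal R$ is confluent.

In $\mathcal R_n$, a successful cycle gains the second normal form $[\bot\bot]$ exactly when $u_n$ occurs in some cycle of its regular derivation. That cycle is itself successful. ∎

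**Lemma 2.** Some successful cycle contains $u_n$ if and only if $\mathcal P$ halts on $n$.

*Proof.* Write a one-head cycle as $[qw]$ and regard $w$ as a queue. A regular step reads two cells from the front, at most one of them nonblank, and appends one cell.

Suppose the queue has exactly one marker, and that it is the last nonblank cell. A *round* is a sequence of regular steps up to and including the next reading of the marker. It reads every nonblank cell once. The table shows the following.

- A round begun in $s$ requires the nonblank cells to have the form $t_1^at_0^b\#$ with $b\ge1$. It preserves them and ends in $p_0$.
- A round begun in a control $p\ne h$ executes the instruction at $p$ on the token counts and ends in the next control.
- A round begun in $h$ erases all tokens.

Suppose a successful cycle contains $u_n$. Its queue has the form $(t_1\square^{K-1})^nt_0\,w\,\#$. Regular steps preserve the number of markers, and the final cycle has only one cell. Hence there is exactly one marker, and all tokens are eventually erased.

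The number of tokens other than $t_1$ is initially positive, and only the head $h$ changes it. So $h$ is reached, necessarily at the end of a round. The first round checks that the tokens represent input $n$, and subsequent rounds simulate $\mathcal P$. Thus $\mathcal P$ halts on $n$.

Conversely, suppose $\mathcal P$ halts after $T$ instructions. Then $T>2n$. Choose a power of two $M\ge2^{T+2}$ with $M>nK$. Take the cycle with head $s$ and queue
$$(t_1\square^{K-1})^n\,t_0\square^{M-nK-1}\;(t_0\square^{M-1})^T\;\square^{M-1}\#.$$
It contains $u_n$, and its queue consists of $T+2$ blocks of length $M$. Number the queue positions from 0.

As long as the steps are regular, each of the first $T+2$ rounds reads the whole queue and sends position $i$ to $\lfloor i/2\rfloor$. Two nonblank cells can therefore be read together in round $j$ only if their original positions lie in one interval $[c2^j,(c+1)2^j)$ with $c$ an integer.

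For $j\le2n+1$ this does not happen, since $2^j\le K$. After round $2n+1$, all tokens $t_1$ have become blanks. The remaining nonblank cells come from different blocks, so it does not happen for $j\le T+2$ either.

There are initially $T+1$ unused tokens, so no increment fails. Hence all $T+2$ rounds are completed. Afterwards the head is $h$ and the only nonblank cell is $\#$, so all further steps are regular. ∎

**Proof of Theorem B.** By Lemmas 1 and 2, $\mathcal R_n$ is confluent exactly when $\mathcal P$ does not halt on $n$. For the first claim, vary $\mathcal P$ and take $n=0$, so that $u_0=\#st_0$ has length 3. For the second, fix $\mathcal P$ and vary $n$. ∎

## 3. Two letters and one variable word

We use a run-length code with error word $11$, following the idea of Campbell's binary compiler [4].

Fix $\mathcal P$ with a $\Sigma^0_1$-complete halting set, and write $A=\{a_1,\dots,a_m\}$. Let $\Omega\supseteq\{0,1\}$ be the target alphabet. Define codewords of length $d=2m+3$ by
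$$\varphi(a_i)=1\,0^i\,1\,0^{2m+1-i}.$$
The first 1 of a codeword is followed by at most $m$ zeros, and the second by more than $m$. This gives an *alignment property*: in a concatenation of codewords, every occurrence of a codeword starts at a multiple of $d$.

Let $\mathcal B$ consist of the rules

1. $\varphi(\ell)\to\varphi(r)$ for each regular rule $\ell\to r$ of $\mathcal R$;
2. $\varphi(\ell)\to11$ for each error rule $\ell\to\bot\bot$ of $\mathcal R$;
3. $v\to11$ for each $v\in\Omega^{2d}$ that is not a factor of a word in $\varphi(A^*)$;
4. $11x\to11$ for each $x\in\Omega$.

All are nonerasing and length-reducing. The same construction applied to $\mathcal R_n$ gives $\mathcal B\cup\{\varphi(u_n)\to11\}$. Theorem A therefore follows from Lemmas 1 and 2 and the next lemma.

**Lemma 3.** For $\mathcal R'=\mathcal R$ or $\mathcal R_n$, the encoded system is confluent if and only if $\mathcal R'$ is.

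*Proof.* Call the cycles $[\varphi(w)]$ *coded*. By alignment, $[w]\mapsto[\varphi(w)]$ is injective, and occurrences of $\varphi(\ell)$ in $[\varphi(w)]$ correspond exactly to occurrences of $\ell$ in $[w]$. Rules of types 3 and 4 do not apply to coded cycles.

A step with a coded result has type 1, because coded cycles avoid $11$. Its source is coded too: if $[\varphi(r)z]$ is coded and $r$ is nonempty, alignment gives $z\in\varphi(A^*)$.

Next, every irreducible cycle of length $N\ge2d$ is coded. Each of its arcs of length $2d$ is a factor of a word in $\varphi(A^*)$, so the cycle contains a codeword. Unroll the cycle into an infinite periodic word starting at that codeword. By alignment, a window of length $2d$ that starts with a codeword consists of two codewords. So the infinite word is a concatenation of codewords. By periodicity a codeword starts at position $N$. Hence $d$ divides $N$, and the cycle is coded.

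Now consider a maximal derivation of positive length. If its last rule has right side $11$, the rules of type 4 force it to end in $[11]$. Otherwise its result has length at least $2d$ and is coded. Working backwards, all its cycles are then coded and all its steps have type 1.

Thus an uncoded cycle is irreducible or has the unique normal form $[11]$. From a reducible $[\varphi(w)]$, the maximal derivations using only type 1 correspond to the entirely regular maximal derivations from $[w]$. Also, $[11]$ is reachable exactly when some derivation from $[w]$ uses an error rule. By Lemma 1, $[\varphi(w)]$ and $[w]$ have equally many normal forms. ∎

## 4. Weighted linear grammars

A *weighted linear grammar* over an alphabet $A$ has productions $X\to uYv$ with $uv\ne\varepsilon$ and productions $X\to u$. Here $X,Y$ are nonterminals and $u,v\in A^*$. Productions have rational weights, and nonterminals have rational initial weights. The weight $f(w)$ of a word is the sum, over its derivations, of the product of the weights used.

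By splitting productions, we may assume that they have the forms $X\to aY$, $X\to Ya$ and $X\to\varepsilon$. The number $n$ of nonterminals is then the *dimension*. Collect the three kinds of weights in matrices $L_a$, matrices $R_a$ and a column $\eta$. Collect the initial weights in a row $\alpha$.

Let $\Lambda=\mathbb Q\langle\langle A\rangle\rangle$ be the ring of noncommutative power series. We write $g(w)$ for the coefficient of $w$ in $g$. The column $S$ of series generated by the nonterminals satisfies
$$S=\eta+\sum_a L_a\,aS+\sum_a R_a\,Sa,\qquad f=\alpha S.$$

The plan is to express $f$ by a two-tape formula involving $S$. If $f$ vanishes on short words, we can replace $S$ in this formula by a series computed by a small automaton.

### Two-tape series

Let $\mathbb A$ be the ring of all formal series over $\mathbb Q$ on the monoid of pairs of words with product
$$(x,y)(x',y')=(xx',y'y).$$
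Identify $x$ with $(x,\varepsilon)$ and write $\tilde y$ for $(\varepsilon,y)$. Then $\Lambda\subseteq\mathbb A$, and each $\tilde y$ commutes with $\Lambda$. The *order* of a series or vector is the least total length in its support, with $\operatorname{ord}0=\infty$. A square matrix over $\Lambda$ or $\mathbb A$ is invertible if its constant term is.

We use two classical facts. Free groups admit bi-invariant total orders. Over a group with such an order, the series with well-ordered support form a division ring (the Malcev–Neumann theorem [10]).

It follows that **$\mathbb A$ embeds in a division ring $\mathbb D$**. Indeed, reversing the second component embeds our monoid in a product of two free groups. Order this group first by total exponent sum, and then by any bi-invariant order. The monoid has finitely many elements of each total length, so it is well ordered.

The next lemma is the argument of Harju and Karhumäki [7].

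**Lemma 4.** Let $\Delta=\beta(I-J-H)^{-1}\gamma$, with matrices of size $d\times d$. Suppose that the row $\beta$ and column $\gamma$ are constant, $J$ is constant and nilpotent, and the entries of $H$ are $\mathbb Q$-linear combinations of the elements $a,\tilde a$ for $a\in A$. If $\operatorname{ord}\Delta\ge d$, then $\Delta=0$.

*Proof.* Multiplying $H$ and $\gamma$ on the left by $(I-J)^{-1}$, we may assume $J=0$. The part of $\Delta$ of degree $j$ is then $\beta H^j\gamma$.

The left $\mathbb D$-span of $\beta,\dots,\beta H^j$ grows strictly with $j$ until it becomes stationary. Hence every $\beta H^j$ is a left combination of the rows $\beta H^i$ with $i<d$. All of these annihilate $\gamma$. ∎

Such a series $\Delta$ is computed by a weighted two-tape automaton with $d$ states, whose empty transitions are recorded by $J$.

### Replacing a vector by a rational one

For $a\in A$, define the derivative $\partial_a$ on $\Lambda$ by $(\partial_ag)(w)=g(aw)$. It satisfies
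$$g=g(\varepsilon)+\sum_a a\,\partial_ag,\qquad \partial_a(gg')=(\partial_ag)g'+g(\varepsilon)\,\partial_ag'.$$
A $\mathbb Q$-space of series, or of rows of series, is *stable* if it is closed under every $\partial_a$. The following argument is in the spirit of Cohn's inverse weak algorithm [5].

**Lemma 5.** Let $V$ be a stable space of rows $(c,r)$, with $c\in\Lambda^{1\times n}$ and $r\in\Lambda$. Suppose that $\dim V\le m$ and that $(e,0)\in V$ for every constant row $e$. For every $S\in\Lambda^{n\times1}$ and $d\ge0$ there are columns $S',S''$ over $\Lambda$ such that:

1. the entries of $S'$ lie in a stable subspace of $\Lambda$ of dimension at most $m$;
2. $\operatorname{ord}(S''-S)\ge d$;
3. $cS'=cS''$ whenever $(c,r)\in V$ and $\operatorname{ord}(cS-r)\ge d+m$.

*Proof.* The spaces $W_i=\{(c,r)\in V:\operatorname{ord}(cS-r)\ge i\}$ decrease with $i$. So $W_i=W_{i+1}$ for some $i$ with $d\le i\le d+m$. Call this space $W$. It contains $W_{d+m}$.

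If $(c,r)\in W$ and $c(\varepsilon)=0$, then $(\partial_ac)S-\partial_ar=\partial_a(cS-r)$ has order at least $i$. Hence
$$(c,r)\in W,\quad c(\varepsilon)=0\quad\Longrightarrow\quad(\partial_ac,\partial_ar)\in W.\tag{1}$$

Choose $(c_1,r_1),\dots,(c_k,r_k)\in W$ so that the rows $c_j(\varepsilon)$ form a basis of $\{c(\varepsilon):(c,r)\in W\}$. Extend this to a basis of $\mathbb Q^{1\times n}$ by constant rows $c_{k+1},\dots,c_n$, and put $r_j=0$ for $j>k$. The matrix $C$ with rows $c_1,\dots,c_n$ is invertible over $\Lambda$. Define $S'$ and $S''$ by
$$c_jS'=r_j\quad(j\le n),\qquad c_jS''=\begin{cases}r_j&j\le k,\\ c_jS&j>k.\end{cases}$$
The column $C(S''-S)$ has order at least $d$, which gives assertion 2.

For assertion 3, put $D=S'-S''$, so that $c_jD=0$ for $j\le k$. We show by induction on $t$ that $\operatorname{ord}(cD)\ge t$ for all $(c,r)\in W$. The case $t=0$ is trivial. Given $(c,r)\in W$, subtract a $\mathbb Q$-combination of the $(c_j,r_j)$ with $j\le k$ to make $c(\varepsilon)=0$. This leaves $cD$ unchanged. Now $cD=\sum_a a(\partial_ac)D$ has order at least $t+1$, by (1) and the induction hypothesis. Thus $cD=0$.

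For assertion 1, let $X=\{cS'-r:(c,r)\in V\}$. This space has dimension at most $m$ and contains the entries of $S'$. For $(c,r)\in V$, the product rule gives
$$\partial_a(cS'-r)\in X+c(\varepsilon)\,\partial_aS'.\tag{2}$$
For $(c,r)=(c_j,r_j)$ the left side is zero, so $c_j(\varepsilon)\partial_aS'\in X$ for all $j\le n$. Since the $c_j(\varepsilon)$ form a basis, all entries of $\partial_aS'$ lie in $X$. Then (2) shows that $X$ is stable. ∎

### Proof of Theorem D

Let $\sigma=|A|$, $m=n^3+n$ and $d=n+\sigma m+1$. Then $d+m+n\le7\sigma n^3$. Assume that $f$ vanishes on all words of length at most $d+m+n$.

**Step 1: a two-tape formula.** Put
$$T=\sum_a(L_aa+R_a\tilde a),\qquad P=\alpha(I-T)^{-1}.$$
The coefficient of $(x,y)$ in the entry of $P$ indexed by $X$ is the total weight of derivations of the sentential form $xXy$. For a column $G$ over $\Lambda$, define
$$\Delta(G)=P\eta+\sum_aPR_aG\,(a-\tilde a).$$
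The equation for $S$ gives $(I-T)S=\eta+\sum_aR_aS(a-\tilde a)$. Multiplying on the left by $P$ yields $\Delta(S)=f$.

Let $\mu:\mathbb A\to\Lambda$ be the linear map induced by $(x,y)\mapsto xy$. It fixes $\Lambda$. It kills every series $g(a-\tilde a)$, because $(x,y)(a-\tilde a)=(xa,y)-(x,ay)$. So $\mu(\Delta(G))$ does not depend on $G$, and
$$\mu(\Delta(G))=f\quad\text{for every }G.\tag{3}$$
It suffices to find $G$ with $\Delta(G)=0$.

**Step 2: finitely many rows suffice.** Write $P=\sum_yP_y\tilde y$, with $P_y\in\Lambda^{1\times n}$, and put $L=\sum_aL_aa$. The equation $P=\alpha+PT$ gives
$$P_\varepsilon=\alpha+P_\varepsilon L,\qquad P_{by}=P_yR_b+P_{by}L\quad(b\in A).\tag{4}$$
Thus $P_{by}=P_yR_b(I-L)^{-1}$. The left $\mathbb D$-span of the rows $P_y$ with $|y|\le j$ therefore grows strictly with $j$ until it becomes stationary. So the rows with $|y|<n$ span all the $P_y$.

Consequently we can choose at most $n$ pairs $(a,y)$, with $|y|<n$, whose rows $P_yR_a$ span all rows of this form over $\mathbb D$.

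**Step 3: approximate equations for $S$.** In a derivation of $xay$, the displayed $a$ is generated by a production $X\to Ya$ or $X\to aY$. Separating these two cases gives
$$\sum_xf(xay)\,x=P_yR_aS+\sum_{y=y''y'}P_{y'}L_aS(y'').\tag{5}$$
Here each $S(y'')$ is a constant column. For each chosen pair put
$$c=P_yR_a,\qquad r=-\sum_{y=y''y'}P_{y'}L_aS(y'').$$
By (5) and the assumption on $f$, we have $\operatorname{ord}(cS-r)\ge d+m$.

We claim that $(c,r)$ lies in a stable space of dimension at most $n^2$. Concatenate the rows $P_{y'}$, for the suffixes $y'$ of $y$, into one row of length at most $n^2$. By (4), this row equals $\alpha_0Y$, where
$$Y=\Bigl(I-J-\sum_bN_bb\Bigr)^{-1}.$$
Here $\alpha_0$ is constant, $N_b$ is block diagonal with blocks $L_b$, and $J$ is constant and nilpotent. We have $\partial_bY=(I-J)^{-1}N_bY$. Moreover $(c,r)=\alpha_0YK$ for a constant matrix $K$. The rows of $YK$ therefore span the required stable space.

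Let $V$ be the sum of these spaces and the space of constant rows $(e,0)$. Then $\dim V\le m$, and Lemma 5 supplies $S'$ and $S''$. The chosen rows annihilate $S'-S''$. By Step 2, so do all rows $P_yR_a$. Therefore $\Delta(S')=\Delta(S'')$. Both $S''-S$ and $\Delta(S)=f$ have order at least $d$, so
$$\operatorname{ord}\Delta(S')\ge d.$$

**Step 4: a small automaton.** Let $F$ be a column listing a basis of the stable space that contains the entries of $S'$. There are constant matrices $B$ and $M_b$ with $S'=BF$ and $\partial_bF=M_bF$. Hence
$$S'=B\Bigl(I-\sum_bM_bb\Bigr)^{-1}F(\varepsilon).$$
So $\Delta(S')$ is computed by the following two-tape automaton.

- It has $n$ states with initial row $\alpha$, transition matrix $T$ and final weights $\eta$.
- For each $a$ it has a block of at most $m$ states with transition matrix $\sum_bM_bb$. This block is entered from the first $n$ states by empty transitions with matrix $R_aB$.
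- It has one more state, of final weight 1, entered from block $a$ by the transitions $F(\varepsilon)(a-\tilde a)$.

There are at most $d$ states, and the empty transitions are acyclic. Lemma 4 gives $\Delta(S')=0$, and (3) gives $f=0$. This proves the length bound.

**Step 5: the algorithm.** Equivalence reduces to testing whether a difference is zero. Clearing denominators, we may assume integer weights. As in [2, 12], introduce commuting variables $\xi_{i,a}$ indexed by positions and letters. Put $S_{i,i}=\eta$ and, for $i<j$,
$$S_{i,j}=\sum_a\xi_{i+1,a}L_aS_{i+1,j}+\sum_a\xi_{j,a}R_aS_{i,j-1}.$$
Then
$$\alpha S_{0,k}=\sum_{|w|=k}f(w)\,\xi_{1,w_1}\cdots\xi_{k,w_k}.$$

Let $N=7\sigma n^3$. Evaluate these polynomials, for $k\le N$, at a uniformly random point with coordinates in $\{1,\dots,N'\}$, where $N'$ is the least power of two with $N'\ge2N$. The recurrence takes polynomially many operations on integers of polynomial bit length.

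If $f=0$, all values are zero. Otherwise one of the polynomials is nonzero, by the length bound. By the Schwartz–Zippel lemma [11], it vanishes with probability at most $N/N'\le1/2$. ∎

## 5. Monadic systems

Fix a nonempty monadic system $\mathcal R$ over $A$. An *observable* is a function $\tau:A^*\to\mathbb Q$ that is invariant under rotation and is given by a weighted finite automaton. Call $\mathcal R$ *$\tau$-consistent* if any two normal forms of the same cycle have the same $\tau$-value.

We first reduce $\tau$-consistency to Theorem D. We then show that consistency for a short list of observables implies confluence.

### Testing consistency

**Lemma 6.** Given $\mathcal R$, an observable $\tau$ and a word $u$, one can construct in polynomial time a weighted linear grammar whose series $f_u$ has the following properties.

- If the word $w$ is reducible, then $f_u(w)=0$.
- If $w$ is irreducible, then $f_u(w)$ is the $\tau$-value of some normal form of $[uw]$.

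*Proof.* Reducing $u$ as a word, we may assume it is irreducible. Call a word *open* if it is a factor of a left-hand side.

We describe a deterministic machine that reads $w$ from both ends. Its state is a tuple $(y,c_1,u',c_2,x)$ in which:

- $u'$ is a factor of $u$, and $|c_1|,|c_2|\le1$;
- $x$ is empty, or an open word followed by a letter;
- $y$ is empty, or a letter followed by an open word.

There are polynomially many states. Write $b=yc_1u'c_2x$, and let $v$ be the unread input. The invariant is that $xvy$ is a factor of $w$ and $[uw]\Rightarrow^*[bv]$.

Initially $u'=u$ and the other four components are empty. The machine always takes the first applicable action below.

1. If $x$ or $y$ is reducible, output 0.
2. If $b$ is reducible, apply a fixed choice of rewriting step to $b$.
3. If $x$ is open, move the first letter of $v$ to the end of $x$.
4. If $y$ is open, move the last letter of $v$ to the beginning of $y$.
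5. Output $\tau(bv)$.

If $v$ is empty in action 3 or 4, the machine instead outputs the $\tau$-value of a fixed normal form of $[b]$.

We check that action 2 yields a state. The rewritten occurrence lies within none of $y,u',x$, since these are irreducible. So it contains $c_1$ or $c_2$, where an empty $c_i$ is regarded as a point and the occurrence as a closed interval. If it contains just one of them, the right-hand side becomes the new value of that $c_i$. If it contains both, the right-hand side becomes $c_1$, and $u',c_2$ become empty. In each case $y$ is replaced by a prefix, $u'$ by a factor, and $x$ by a suffix. Since the system is monadic, the result is a state, and the invariant is preserved.

Suppose $w$ is irreducible. Then action 1 never occurs. In action 5, no occurrence of a left-hand side in $[bv]$ can contain all of $x$ or all of $y$. Such an occurrence would therefore lie within $b$ or within $xvy$, and both words are irreducible. So $[bv]$ is a normal form, and the output is correct.

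Take the states as nonterminals. Actions 3 and 4 give productions $X\to aY$ and $X\to Ya$ of weight 1, and a production $X\to\varepsilon$ weighted by the output. Action 1 gives no production. Action 5 passes control to the automaton for $\tau$, viewed as a right-linear grammar, with its initial vector advanced by $b$. The moves that read no input are acyclic, since action 2 shortens $b$, and are eliminated by substitution.

Finally, the irreducible words are recognized by a deterministic automaton of polynomial size, whose states are the proper prefixes of left-hand sides and a sink. The usual product of a grammar with this automaton sets the weights of reducible words to zero and preserves all other weights. It also preserves linearity. ∎

**Lemma 7.** Given $\mathcal R$ and $\tau$, deciding $\tau$-consistency is in coRP.

*Proof.* Make the following tests.

**(a)** Whenever two occurrences of left-hand sides cover a cycle, compute one normal form of each of the two reducts. Check that their $\tau$-values agree.

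**(b)** Whenever two overlapping occurrences of left-hand sides cover a word $o$, with reducts $u_1,u_2$, check that $f_{u_1}=f_{u_2}$.

A test is determined by two rules, an offset and a length, so there are polynomially many. By Lemma 6 and Theorem D, passing all tests is a coRP property. A $\tau$-consistent system passes them all, because $[u_1w]$ and $[u_2w]$ are both reducts of $[ow]$.

Suppose all the tested equalities hold. We prove by induction on length that all normal forms of a cycle $C$ have one $\tau$-value, written $\nu(C)$. It suffices to show $\nu(C_1)=\nu(C_2)$ for any two one-step reducts $C_1,C_2$ of $C$.

If the two occurrences are disjoint, then $C_1$ and $C_2$ have a common reduct. If they cover $C$, use (a). Otherwise their union is a proper arc, so $C=[ow]$ and $C_i=[u_iw]$, with $o,u_1,u_2$ as in (b).

If $w$ is irreducible, then $\nu(C_i)=f_{u_i}(w)$, and (b) applies. If instead $w\to w'$, then $[ow']$ is shorter than $C$, and
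$$\nu([u_iw])=\nu([u_iw'])=\nu([ow'])\qquad(i=1,2).$$
This completes the induction. ∎

### Consistency implies confluence

Write $A=\{a_1,\dots,a_\sigma\}$, and define a morphism $M:A^*\to SL_2(\mathbb Z)$ by
$$M(a_i)=\begin{pmatrix}1&1\\0&1\end{pmatrix}^{i}\begin{pmatrix}1&0\\1&1\end{pmatrix}=\begin{pmatrix}i+1&i\\1&1\end{pmatrix}.$$
The two elementary matrices freely generate a monoid, and the displayed products form a prefix code in it. So $M$ is injective. Also $\operatorname{tr}M(w)\ge3$ for nonempty $w$.

Let $\mathcal T$ consist of the following observables:

- the length $|w|$;
- the trace $\operatorname{tr}M(w)$;
- the indicator function of the rotation class $[z]$, for each prefix $z$ of a left-hand side, including $\varepsilon$.

There are polynomially many, and their automata can be constructed in polynomial time. They need not distinguish arbitrary cycles, but they suffice to detect nonconfluence.

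**Lemma 8.** If $\mathcal R$ is $\tau$-consistent for every $\tau\in\mathcal T$, then it is confluent.

*Proof.* Let $[z_1]$ and $[z_2]$ be normal forms of one cycle $C$. They have the same length $m$ and the same trace. If either is represented by a prefix of a left-hand side, the indicators show that they are equal. Assume neither is. In particular, $m\ge1$.

*All powers of $z_i$ are irreducible, as words and as cycles.* Suppose a left-hand side occurs in a power of $z_i$. If its length is at most $m$, it occurs in $[z_i]$. If it is longer, it has a rotation of $z_i$ as a prefix. Both cases are excluded.

*Derivations lift to words.* Consider a step $[\ell t]\Rightarrow[rt]$. Since $|r|\le1$, every rotation of $rt$ has the form $t_2rt_1$ with $t=t_1t_2$. It is a reduct of the rotation $t_2\ell t_1$ of $\ell t$. By backward induction, each $z_i$ is obtained from some representative of $C$ by word rewriting. Thus there are words $p,q$ with
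$$pq\to^*z_1,\qquad qp\to^*z_2.$$

*Rewriting at the junctions is bounded.* For $i,j\ge0$, the cycle
$$[(pq)^{i+j+1}]=[(pq)^i\,p\,(qp)^j\,q]$$
reduces both to $[z_1^ipz_2^jq]$ and to the normal form $[z_1^{i+j+1}]$. Hence
$$\text{every normal form of }[z_1^ipz_2^jq]\text{ has the length and trace of }z_1^{i+j+1}.\tag{6}$$
In particular, every derivation from $[z_1^ipz_2^jq]$ has at most $|pq|-m$ steps, independently of $i$ and $j$.

Among all word derivations $z_1^ipz_2^j\to^*p'$, over all $i,j\ge0$, we can therefore choose one with the most steps. By maximality, $z_1^ap'z_2^b$ is irreducible for all $a,b\ge0$. In the same way, choose $z_2^kqz_1^l\to^*q'$ so that every $z_2^bq'z_1^a$ is irreducible.

Let $a$ and $b$ be at least the maximal length of a left-hand side. Any occurrence of a left-hand side in $[z_1^ap'z_2^bq']$ would lie within $z_1^ap'z_2^b$ or $z_2^bq'z_1^a$. So this cycle is irreducible, and it is a normal form of $[z_1^{a+i+l}pz_2^{b+j+k}q]$.

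Put $Z_1=M(z_1)$, $Z_2=M(z_2)$, $P=M(p')$, $Q=M(q')$ and $\kappa=i+j+k+l+1$. By (6),
$$\operatorname{tr}(Z_1^aPZ_2^bQ)=\operatorname{tr}Z_1^{a+b+\kappa}\quad\text{for all sufficiently large }a,b.\tag{7}$$

*The trace identity forces conjugacy.* The matrices $Z_1,Z_2$ have determinant 1 and the same integer trace, which is at least 3. So they have the same eigenvalues $\lambda>1$ and $\lambda^{-1}$, and these are conjugate quadratic irrationals. Write
$$Z_1=\lambda E_1+\lambda^{-1}E_1',\qquad Z_2=\lambda E_2+\lambda^{-1}E_2'$$
in terms of the rank-one spectral projections. The nontrivial automorphism of $\mathbb Q(\lambda)$ exchanges $E_1$ with $E_1'$ and $E_2$ with $E_2'$. It fixes $P$ and $Q$.

The four functions $\lambda^{\pm a\pm b}$ are linearly independent on the range of (7). The right side of (7) contains no term $\lambda^{a-b}$, so
$$\operatorname{tr}(E_1PE_2'Q)=0.$$
Write $E_1=v_1w_1$ and $E_2'=v_2w_2$, with columns $v_1,v_2$ and rows $w_1,w_2$. The trace above equals $(w_1Pv_2)(w_2Qv_1)$. Hence $E_1PE_2'=0$ or $E_2'QE_1=0$.

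In the first case, the field automorphism also gives $E_1'PE_2=0$. Then $P=E_1PE_2+E_1'PE_2'$, so $Z_1P=PZ_2$. In the second case the same argument gives $Z_2Q=QZ_1$.

Since $M$ is injective, $z_1p'=p'z_2$ or $z_2q'=q'z_1$. Nonempty words $x,y$ that satisfy $xt=ty$ for some word $t$ are rotations of each other [8, Section 1.3]. Thus $[z_1]=[z_2]$. ∎

**Proof of Theorem C.** The empty system is confluent. By Lemma 8, a nonempty monadic system is confluent if it is $\tau$-consistent for every $\tau\in\mathcal T$, and the converse is immediate. Apply Lemma 7 to each of these polynomially many observables. A confluent system always passes, and a nonconfluent system fails with probability at least $1/2$. ∎

## 6. Remaining questions

We have not minimized the number of rules in Theorem A. The threshold between right sides of length 1 and 2 is exact when the alphabet is part of the input, and over the fixed alphabet of Theorem B. Over $\{0,1\}$, Theorems A and C show that the least bound on right sides giving undecidability is finite and at least 2, but they do not determine it. We also leave open whether the algorithms of Theorems C and D can be made deterministic polynomial-time.
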